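\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\title{Vanishing Integrals for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rains conjectured Macdonald polynomial analogs of the classical vanishing of Schur function averages over symmetric subgroups. Two of his conjectures, numbers 3 and 5, were left open by the work of Rains and Vazirani, and Venkateswaran proved them at $q=0$. We prove both for all $q$ and $t$, including the nonzero values, and add a parameter to the first. We also extend Venkateswaran's two-parameter orthogonal group identities to all $q$. Finally, we evaluate the two integrals in the $2$-core vanishing conjecture of Lee, Rains and Warnaar, together with three companions. The proofs use first-order difference operators and the Pieri rule.
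\end{abstract}

\maketitle

\section{Introduction}

The spherical representations of $U(m+n)/U(m)\times U(n)$ and of $U(N)/O(N)$ are described by the following classical result.

\begin{theorem}
Let $0\le m\le n$, and let $\la$ be a dominant weight of $U(N)$, $N=m+n$. The average of the Schur function $s_\la$ over $U(m)\times U(n)$ is $1$ if $\la=(\mu_1,\dots,\mu_m,0^{n-m},-\mu_m,\dots,-\mu_1)$, and is $0$ otherwise. Its average over $O(N)$ is $1$ if every $\la_i$ is even, and is $0$ otherwise.
\end{theorem}

Each average is a torus integral against an eigenvalue density. Rains \cite{R} proposed $q,t$-deformations of such densities for which the vanishing should persist when $s_\la$ is replaced by the Macdonald polynomial $P_\la(q,t)$. Rains and Vazirani \cite{RV} proved most of these conjectures with affine Hecke algebras. Conjectures 3 and 5, which deform the $U(m)\times U(n)$ average, were left open.

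Venkateswaran \cite{V} proved these two conjectures for Hall--Littlewood polynomials, that is, at $q=0$. At the same level she inserted two parameters $\alpha,\beta$ into the four orthogonal group integrals and evaluated them with Rogers--Szeg\H{o} polynomials, obtaining a finite analog of an identity of Warnaar \cite{W}. Her proofs use the formula for a Hall--Littlewood polynomial as a sum over permutations, which is not available for general $q$. As far as we know, Conjectures 3 and 5 have remained open since.

Rains and Warnaar \cite{RW} later showed that vanishing integrals yield bounded Littlewood identities. Lee, Rains and Warnaar \cite[Conjecture 9.2]{LRW} then conjectured that two further integrals vanish unless $\la$ has empty $2$-core, and otherwise have product values. At $q=0$ these are the cases $\alpha=-\beta=1$ and $\alpha=-\beta=\sqrt t$ of the $O^+(2n)$ identity of \cite{V}. At $q=t$ the vanishing is proved in \cite{LRW}, and the values were obtained by Albion \cite{Al}.

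In this paper we treat all of these integrals for general $q$ and $t$.
\begin{enumerate}
\item Theorem \ref{t3} proves Conjecture 3, with an extra power of the determinant of $U(m)$. It gives a product formula for every coefficient in the product of two rectangular Macdonald polynomials.
\item Theorem \ref{t5} proves Conjecture 5.
\item Theorem \ref{tab} extends the $\alpha,\beta$ identities \cite[Theorem 5.2]{V} to all $q$.
\item Theorem \ref{tcore} evaluates both integrals of \cite[Conjecture 9.2]{LRW}, as well as analogs for $O^-(2n)$ and $O^\pm(2n+1)$.
\end{enumerate}

As in \cite{RV}, we view an integral as a linear functional and look for operators that annihilate it. In place of the Hecke algebra we use commutators of the first Macdonald operator with $\sum z_i$ and $\sum z_i^{-1}$ (such operators are studied in \cite{DK}, for example). They have first order, so their adjoints are found by moving one contour. The Pieri rule describes their action on $P_\la$, so the resulting relations also determine the nonzero values.

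Section 2 fixes notation. Sections 3 and 4 prove Conjectures 3 and 5. Section 5 contains a uniqueness lemma and the $\alpha,\beta$ identities, and Section 6 contains the $2$-core identities. Section 7 compares our formulas with those of \cite{V} and \cite{LRW}. In Section 8 we let $n\to\infty$ and obtain two Littlewood identities. We do not address the branching rule of \cite[Conjecture 1.4]{LRW} or elliptic analogs.

\section{Background and Notation}

Throughout, $0<q,t<1$. Our identities are continuous in $q$ and $t$, so in proofs we may take these to be algebraically independent. Put $(a;q)=\prod_{j\ge0}(1-aq^j)$ and $(a;q)_r=(a;q)/(aq^r;q)$. Several arguments, or signs $\pm$, indicate a product. We write $dT$ for Haar measure on the unit torus, and $Z$ for the total mass of the density in use. The Selberg and Koornwinder densities are
\[
\tilde\Delta_S(x)=\prod_{i\ne j}\frac{(x_i/x_j;q)}{(tx_i/x_j;q)},\qquad
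\tilde\Delta_K(x;t_0,t_1,t_2,t_3)=\prod_i\frac{(x_i^{\pm2};q)}{\prod_{r=0}^3(t_rx_i^{\pm1};q)}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)}{(tx_i^{\pm1}x_j^{\pm1};q)}.
\]
For a partition $\mu$ and any $m\ge l(\mu)$, the $C$-symbols are (see \cite[\S2.2]{RW})
\begin{align}
C^0_\mu(z)&=\prod_{i\le m}(zt^{1-i};q)_{\mu_i},\notag\\
C^-_\mu(z)&=\prod_{(i,j)\in\mu}(1-zq^{\mu_i-j}t^{\mu_j'-i})=\prod_{i\le m}(zt^{m-i};q)_{\mu_i}\prod_{i<j\le m}\frac{(zt^{j-i-1};q)_{\mu_i-\mu_j}}{(zt^{j-i};q)_{\mu_i-\mu_j}},\label{Cm}\\
C^+_\mu(z)&=\prod_{i\le m}\frac{(zt^{2-2i};q)_{2\mu_i}}{(zt^{2-i-m};q)_{\mu_i}}\prod_{i<j\le m}\frac{(zt^{2-i-j};q)_{\mu_i+\mu_j}}{(zt^{3-i-j};q)_{\mu_i+\mu_j}}.\label{Cp}
\end{align}
We also need
\[
c(z)=\frac{1-tz}{1-z},\quad \sigma(z)=\frac{(1-tz/q)(1-z/t)}{z},\quad \delta(z)=\frac{(1-z/q)(1-z)}{z},\quad \omega(z)=\frac{\sigma(z)}{\delta(z)}.
\]
The functions $\sigma,\delta,\omega$ are invariant under $z\mapsto q/z$. The function
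\begin{equation}\label{Xi}
\Xi(z)=c(z)\frac{(z^{\pm1};q)}{(tz^{\pm1};q)}=\frac{(qz,1/z;q)}{(qtz,t/z;q)}=\Xi(1/qz)
\end{equation}
is holomorphic near $1\le|z|\le1/q$.

For Macdonald polynomials we refer to \cite[Ch.~VI]{Mac}. Let $\Lambda$ be the ring of symmetric Laurent polynomials in $z_1,\dots,z_N$. It has the basis $P_\la=P_\la(z;q,t)$, indexed by the dominant weights $\la_1\ge\dots\ge\la_N$ in $\mathbb Z^N$. We have $e_NP_\la=P_{\la+(1^N)}$ and $P_\la(z^{-1})=P_{(-\la_N,\dots,-\la_1)}(z)$. Put
\[
u_i=u_i(\la)=q^{\la_i}t^{N-i},\qquad i'=N+1-i,
\]
and let $1_I$ be the indicator vector of $I\subseteq\{1,\dots,N\}$. The Pieri rule \cite[VI.6]{Mac} is
\begin{equation}\label{pieri}
e_rP_\la=\sum_{|I|=r}\psi_IP_{\la+1_I},\qquad \psi_I=\psi_I(\la)=\prod_{j<i,\ j\notin I,\ i\in I}\omega(u_j/u_i).
\end{equation}
Nondominant terms are absent because $\omega(t)=0$. With $\bar e_1=\sum z_i^{-1}=e_{N-1}/e_N$, we get $e_1P_\la=\sum\psi_iP_{\la+1_i}$ and $\bar e_1P_\la=\sum\bar\psi_iP_{\la-1_i}$, where
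\[
\psi_i=\prod_{j<i}\omega(u_j/u_i),\qquad \bar\psi_i=\prod_{j>i}\omega(u_i/u_j).
\]

Let $T_z$ be the shift $z\mapsto qz$. For $r\in\mathbb Z$ define
\[
D_r=\sum_i(qz_i)^r\prod_{j\ne i}c(z_i/z_j)\,T_{z_i},\qquad
\bar D_r=\sum_iz_i^r\prod_{j\ne i}c(z_j/z_i)\,T_{z_i}^{-1}.
\]
For a Laurent polynomial $g=\sum g_rw^r$, put $D[g]=\sum g_rD_r$. The operators $D_0$ and $\bar D_0$ act on $P_\la$ by $\sum u_i$ and $t^{N-1}\sum u_i^{-1}$. With $\kappa=1-q^{-1}$, the definitions give
\begin{equation}\label{comm}
[D_r,e_1]=\kappa D_{r+1},\quad [D_r,\bar e_1]=-q\kappa D_{r-1},\quad [\bar D_r,e_1]=-\kappa\bar D_{r+1},\quad D_re_N=qe_ND_r.
\end{equation}
Hence
\begin{equation}\label{act}
D_1P_\la=\sum_iqu_i\psi_iP_{\la+1_i},\quad
\bar D_1P_\la=\sum_i\frac{t^{N-1}}{u_i}\psi_iP_{\la+1_i},\quad
qD_{-1}P_\la=\sum_iu_i\bar\psi_iP_{\la-1_i}.
\end{equation}

The next lemma will be applied to integration variables in Section 4, and to the $u_i$ in Section 6. For finite generic sets $X,Y$, put
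\[
G(w)=\frac{\prod_{x\in X}\sigma(w/x)}{\prod_{y\in Y}\delta(w/y)},\qquad G_y(w)=\delta(w/y)G(w),\qquad
\Sigma_r=\sum_{y\in Y}\big[(qy)^rG_y(qy)-y^rG_y(y)\big].
\]

\begin{lemma}\label{res}
Let $d=|Y|-|X|$ and $\pi=\prod_Yy/\prod_Xx$, and suppose $r>-d$. Then
\[
\Sigma_r=\begin{cases}0,&r<d,\\ \kappa q^d\pi,&r=d,\\ \kappa q^d\pi\big((1+q)\sum_Yy-(t+q/t)\sum_Xx\big),&r=d+1.\end{cases}
\]
\end{lemma}

\begin{proof}
Since $G(w)=O(w^d)$ at $0$, the function $w^{r-1}G(w)$ is regular there. Its residues at $qy$ and $y$ are $(qy)^rG_y(qy)/\kappa$ and $-y^rG_y(y)/\kappa$. So $\Sigma_r/\kappa$ is the coefficient of $w^{-r}$ in the expansion at infinity,
\[
G(w)=(q/w)^d\pi\Big(1+w^{-1}\big((1+q)\textstyle\sum y-(t+q/t)\sum x\big)+\cdots\Big).\qedhere
\]
\end{proof}

\section{The $U(m)\times U(n)$ Integral}

The case $k=0$ of the following theorem is \cite[Conjecture 3]{R}.

\begin{theorem}\label{t3}
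Let $0\le m\le n$ and $k\ge0$ be integers, and let $N=m+n$. Then
\[
\frac1Z\int P_\la(x_1,\dots,x_m,y_1,\dots,y_n)\,(x_1\cdots x_m)^{-k}\,\tilde\Delta_S(x)\tilde\Delta_S(y)\,dT
\]
vanishes unless $\la$ has the form
\[
\la(\mu)=(\mu_1+k,\dots,\mu_m+k,0^{n-m},-\mu_m,\dots,-\mu_1)
\]
for a partition $\mu$ with $l(\mu)\le m$. In that case it equals
\[
I_k(\mu)=\frac{C^0_\mu(t^m,t^n)}{C^0_\mu(qt^{m-1},qt^{n-1})}\,\Gamma_\mu,\qquad
\Gamma_\mu=\frac{C^-_\mu(q)\,C^+_\mu(q^{k+1}t^{N-2})}{C^-_\mu(t)\,C^+_\mu(q^kt^{N-1})}.
\]
Here $Z=\int\tilde\Delta_S(x)\tilde\Delta_S(y)\,dT$.
\end{theorem}

\begin{proof}
Write $\av f$ for the integral with a Laurent polynomial $f$ in place of $P_\la$. Put
\[
E_r=D_r-q^k\bar D_r,\quad \xi=\sum x_i,\quad \eta=\sum y_j,\quad a=q^kt^n,\quad b=t^m,\quad p=q/t,\quad \gamma=(1-q^k)\frac{t^m-t^n}{1-t}.
\]

\begin{claim}
For $f\in\Lambda$ we have
\begin{align}
\av{(E_0-\gamma)f}&=0,\label{r1}\\
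\av{E_1f}&=(a-pb)\av{\xi f}+(b-pa)\av{\eta f},\label{r2}\\
\tfrac{q}{1-q}\av{(\xi-\eta)(E_0-\gamma)f}&=(a+pb)\av{\xi f}-(b+pa)\av{\eta f}.\label{r3}
\end{align}
\end{claim}

The density is invariant under scaling all the $x_i$ together. We may therefore integrate over $|x_i|=R$, $|y_j|=1$, with $R>1/q$. The density cancels the poles at $x_i=x_l$ and $y_j=y_l$, so each term of $E_rf$ can be integrated separately.

In each term, rescale the shifted variable so that $f$ is unshifted, and move that variable back to its circle. By \eqref{Xi} and the choice of $R$, no pole is crossed. Using $\Xi(z/q)=\Xi(1/z)$, we find for any Laurent polynomial $h$ that
\begin{equation}\label{adj}
\av{hE_rf}=\av{f\,(q^kS_rh+S_r'h)},\qquad S_r=\sum_ix_i^rX_iT_{x_i}^{-1}-\sum_j(qy_j)^rY_jT_{y_j},
\end{equation}
where
\[
X_i=\prod_{l\ne i}c(x_l/x_i)\prod_jc(x_i/qy_j),\qquad Y_j=\prod_{l\ne j}c(y_j/y_l)\prod_ic(x_i/qy_j),
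\]
and $S_r'$ is $S_r$ with the two alphabets interchanged.

We evaluate $S_r1$ by the partial fraction argument used for kernel functions (cf.\ \cite{KNS}). Let $F(w)=\prod_ic(x_i/w)\prod_jc(w/qy_j)$. The residues of $w^{r-1}F(w)$ at $x_i$ and $qy_j$ are $(1-t)x_i^rX_i$ and $-(1-t)(qy_j)^rY_j$. Also $F(0)=t^m$, and $F(w)=t^n\big(1+(1-t)(\xi-p\eta)/w+\cdots\big)$ at infinity. Thus
\[
S_01=-S_0'1=\frac{t^n-t^m}{1-t},\qquad q^kS_11=a(\xi-p\eta),\qquad S_1'1=b(\eta-p\xi).
\]
Taking $h=1$ in \eqref{adj} gives \eqref{r1} and \eqref{r2}. For $h=\xi-\eta$, applying the shifts gives
\[
S_0h=hS_01+(q^{-1}-1)S_11,\qquad S_0'h=hS_0'1-(q^{-1}-1)S_1'1.
\]
This yields \eqref{r3} and proves the claim.

Suppose $\av{P_\la}\ne0$. By \eqref{r1},
\[
\sum_{i=1}^Nt^{N-i}(q^{\la_i}-q^{k-\la_{i'}})=(1-q^k)\sum_{i=m+1}^nt^{N-i},
\]
so $\la_i+\la_{i'}=k$ for $i\le m$. By orthogonality, $P_0(y)$ must occur in the expansion of $P_\la(x,y)$ in the basis $P_\nu(y)$. The branching rule \cite[VI.7]{Mac} allows only $\nu$ with $\la_i\ge\nu_i\ge\la_{i+m}$. Hence $\la_n\ge0\ge\la_{m+1}$, and $\la=\la(\mu)$ for some $\mu$.

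It remains to compute $I(\mu)=\av{P_{\la(\mu)}}$. The part of $P_{(k^m)}(x,y)$ of degree zero in $y$ is $(x_1\cdots x_m)^k$, so $I(0)=1$. Now let $\mu$ and $\mu^+=\mu+1_i$ be partitions, with $i\le m$. The weight $\nu=\la(\mu)-1_{i'}$ is dominant. Put
\[
w=qu_i(\nu),\qquad w'=qu_{i'}(\nu)=pab/w,\qquad \rho=w/w'=q^{2\mu_i+k+1}t^{N+1-2i},\qquad \theta(z)=\frac{1-qz}{1-tz}.
\]

\begin{claim}\label{ratio}
We have
\[
\frac{\psi_{i'}(\nu)}{\psi_i(\nu)}\cdot\frac{1-q\rho/t}{1-t\rho/q}=\frac{\Gamma_{\mu^+}}{\Gamma_\mu}\cdot\frac{\theta(q^{\mu_i+k}t^{n-i})}{\theta(q^{\mu_i}t^{n-i})}.
\]
\end{claim}

Note that $\omega(qz)=\theta(z/t)/\theta(z)$. With $j$ restricted to $1\le j\le m$, let
\[
\Pi=\prod_{j\ne i}\omega(q^{\mu_i+\mu_j+k+1}t^{N+1-i-j})\prod_{j>i}\omega(q^{\mu_i-\mu_j+1}t^{j-i})\Big/\prod_{j<i}\omega(q^{\mu_j-\mu_i}t^{i-j}).
\]
The factors of $\psi_{i'}(\nu)$ coming from positions $m+1,\dots,n$ telescope. Using also \eqref{Cm} and \eqref{Cp}, we get
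\[
\frac{\psi_{i'}(\nu)}{\psi_i(\nu)}=\Pi\,\omega(\rho)\frac{\theta(q^{\mu_i}t^{m-i})}{\theta(q^{\mu_i}t^{n-i})},\qquad
\frac{\Gamma_{\mu^+}}{\Gamma_\mu}=\Pi\,\theta(\rho/qt)\theta(\rho/t)\frac{\theta(q^{\mu_i}t^{m-i})}{\theta(q^{\mu_i+k}t^{n-i})}.
\]
The claim follows, since $\theta(\rho/qt)\theta(\rho/t)=\omega(\rho)(1-q\rho/t)/(1-t\rho/q)$.

Because $\nu_i+\nu_{i'}=k-1$, the only weights $\nu+1_j$ with possibly nonzero integral are $\nu+1_i=\la(\mu^+)$ and $\nu+1_{i'}=\la(\mu)$. Put
\[
U=\psi_i(\nu)I(\mu^+),\qquad V=\psi_{i'}(\nu)I(\mu),\qquad M_x=\av{\xi P_\nu},\qquad M_y=\av{\eta P_\nu}.
\]
The eigenvalue of $E_0-\gamma$ on $P_\nu$ is $(q^{-1}-1)(w+w')$. So the Pieri rule, \eqref{act}, \eqref{r2} and \eqref{r3} give
\begin{align*}
U+V&=M_x+M_y,\\
(w-w')(U-V)&=(a-pb)M_x+(b-pa)M_y,\\
(w+w')(M_x-M_y)&=(a+pb)M_x-(b+pa)M_y.
\end{align*}
The last equation says that $M_x=C(w-b)(w-pa)$ and $M_y=C(w-a)(w-pb)$ for some $C$. The first two then give
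\[
(w^2-pab)U=C(w^2-ab)(w-pa)(w-pb),\qquad (w^2-pab)V=C(w^2-p^2ab)(w-a)(w-b).
\]
None of the binomials here is zero. Therefore
\[
U=\frac{1-q\rho/t}{1-t\rho/q}\cdot\frac{V}{\theta(q^{\mu_i}t^{m-i})\,\theta(q^{\mu_i+k}t^{n-i})}.
\]
By Claim \ref{ratio}, this is
\[
I(\mu^+)=\frac{\Gamma_{\mu^+}}{\Gamma_\mu}\cdot\frac{I(\mu)}{\theta(q^{\mu_i}t^{m-i})\,\theta(q^{\mu_i}t^{n-i})}.
\]
The product $I_k(\mu)$ satisfies the same recurrence, and induction on $|\mu|$ finishes the proof.
\end{proof}

Let $Q_\la$ be the basis of symmetric functions dual to $P_\la$.

\begin{corollary}
Let $m\le n$ and $a,b$ be nonnegative integers, and put $A=\max(a,b)$, $B=\min(a,b)$. Then
\[
Q_{(a^m)}Q_{(b^n)}=\sum_{\mu\subseteq(B^m)}I_{A-B}(\mu)\,Q_{(A+\mu_1,\dots,A+\mu_m,\,b^{n-m},\,B-\mu_m,\dots,B-\mu_1)}.
\]
\end{corollary}

\begin{proof}
By \cite[VI.7]{Mac}, the coefficient of $Q_\la$ on the left equals the coefficient of $P_{(a^m)}(x)P_{(b^n)}(y)$ in $P_\la(x,y)$. This is the integral of Theorem \ref{t3} for the weight $\la-(b^N)$, with $k=a-b$. If $a<b$, first invert all the variables.
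\end{proof}

The Schur case appears in \cite{Ok}. For Jack polynomials, Stanley \cite{St} predicted that a structure constant factors whenever its Schur counterpart is $1$. See \cite{AM,MW} for other families where this is known.

\section{The $U(n)\times U(n)$ Integral}

For alphabets $x$ and $y$ of any sizes, put
\[
W(x;y)=\prod_{i<j}W_0(x_i/x_j)\prod_{i<j}W_0(y_i/y_j)\prod_{i,j}W_1(x_i/y_j),
\]
where
\[
W_0(z)=\frac{(z^{\pm1};q^2)}{(qtz^{\pm1};q^2)},\qquad W_1(z)=\frac{(qz^{\pm1};q^2)}{(tz^{\pm1};q^2)}.
\]
The following is \cite[Conjecture 5]{R}.

\begin{theorem}\label{t5}
The integral
\[
\frac1Z\int P_\la(x_1,\dots,x_n,y_1,\dots,y_n)\,W(x;y)\,dT
\]
vanishes unless $\la=(\mu_1,\dots,\mu_n,-\mu_n,\dots,-\mu_1)$, in which case it equals
\[
\frac{C^0_\mu(t^n,-t^n)\,C^-_\mu(q)\,C^+_\mu(qt^{2n-2})}{C^0_\mu(qt^{n-1},-qt^{n-1})\,C^-_\mu(t)\,C^+_\mu(t^{2n-1})}.
\]
\end{theorem}

\begin{proof}
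Write $\av f=\int fW\,dT$.

\begin{claim}
We have $\av{D_rf}=\av{\bar D_rf}$ for $f\in\Lambda$ and $r=0,1$.
\end{claim}

The idea is that a $q$-shift moves a variable from one alphabet to the other. Indeed, the definitions give
\begin{equation}\label{swap}
c(z/q)W_0(z/q)=-t\sigma(z)W_1(z),\qquad c(z/q)W_1(z/q)=-\frac{W_0(z)}{\delta(z)},\qquad cW_0W_1=\Xi.
\end{equation}
Near $q\le|z|\le1$, the first of these functions is holomorphic, and the only singularity of the second is a simple pole at $z=q$.

Integrate $D_rf$ term by term over $|x_i|=1$, $|y_j|=1-\varepsilon$, with $\varepsilon>0$ small. In the term that shifts $x_1$, put $x_1=v/q$. We can move $v$ from $|v|=q$ to $|v|=1$, and then move the $y_j$ to the unit circle, without meeting a pole. By \eqref{swap}, the term equals
\[
A_r(f)=-t^{n-1}\int f(X,Y)\,W(X;Y)\,v^rG_v(v)\,dT,\qquad X=\{x_2,\dots,x_n\},\quad Y=\{v,y_1,\dots,y_n\}.
\]
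In the term that shifts $y_1$, first move $y_2,\dots,y_n$ to the unit circle. Then move $y_1$ to $|y_1|=1+\varepsilon$, crossing the simple poles $y_1=x_i$. The new integral is again $A_r(f)$, by the symmetry between the alphabets. The third identity in \eqref{swap} evaluates the residues. Altogether,
\[
\av{D_rf}=2nA_r(f)+n^2(1-t)W_1(1)R_r(f),
\]
where, with $\hat x$ and $\hat y$ alphabets of size $n-1$,
\[
R_r(f)=\int(qs)^rf(s,qs,\hat x,\hat y)\,W(\hat x;\hat y)\prod_{z\in\hat x\cup\hat y}\Xi(s/z)\,dT.
\]
This holds for every $r\in\mathbb Z$.

Let $f^*(z)=f(z^{-1})$. Inverting all variables gives $\av{\bar D_rf}=q^r\av{D_{-r}f^*}$. In $R_{-r}(f^*)$, invert $\hat x,\hat y$ and substitute $s\mapsto1/qs$. By \eqref{Xi}, we obtain $q^rR_{-r}(f^*)=R_r(f)$. In $A_{-r}(f^*)$, invert all variables and use $\sigma(1/z)=\sigma(qz)$, $\delta(1/z)=\delta(qz)$. This shows that $q^rA_{-r}(f^*)$ is $A_r(f)$ with $v^rG_v(v)$ replaced by $(qv)^rG_v(qv)$.

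We now subtract, and symmetrize over $Y$:
\[
\av{D_rf}-\av{\bar D_rf}=\frac{2nt^{n-1}}{n+1}\int f(X,Y)\,W(X;Y)\,\Sigma_r\,dT.
\]
Here $|Y|-|X|=2$, so $\Sigma_0=\Sigma_1=0$ by Lemma \ref{res}. This proves the claim.

Now use the notation of Section 3, with $m=n$, $k=0$ and the present density. The case $r=0$ forces $\la_i+\la_{i'}=0$ for all $i$ whenever $\av{P_\la}\ne0$. The case $r=1$, applied to $P_\nu$, gives $(w-w')(U-V)=0$. By Claim \ref{ratio},
\[
I(\mu^+)=\frac{\Gamma_{\mu^+}}{\Gamma_\mu}\cdot\frac{1-(q^{\mu_i}t^{n+1-i})^2}{1-(q^{\mu_i+1}t^{n-i})^2}\,I(\mu).
\]
Together with $I(0)=1$, this gives the stated product.
\end{proof}

\section{$\alpha,\beta$ version}

Let $N\ge1$ and $\epsilon=\pm1$. Let $F\subseteq\{1,-1\}$ be the set with $|F|\equiv N\pmod 2$ and product $\epsilon$. It is the set of forced eigenvalues on the component $O^\epsilon(N)$. For $\zeta=\pm1$, put $a_\zeta=t\zeta$ if $\zeta\in F$, and $a_\zeta=\zeta$ otherwise. With $n=(N-|F|)/2$ and $b\in\{t,qt\}$, define
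\[
J_b^\epsilon(f)=\frac1Z\int f(x_1^{\pm1},\dots,x_n^{\pm1},F)\,\tilde\Delta_K(x;a_1,a_{-1},\pm\sqrt b)\,dT.
\]
The $J_t^\epsilon$ are the orthogonal group integrals of \cite{R,RV}. For $N=2n$, define also
\[
J^{\rm Sp}(f)=\frac1Z\int f(x_1^{\pm1},\dots,x_n^{\pm1})\,\tilde\Delta_K(x;\pm\sqrt q,\pm\sqrt t)\,dT,
\]
and in this case set $\epsilon=1$, $F=\emptyset$. To $J_t^\epsilon$, $J^{\rm Sp}$ and $J_{qt}^\epsilon$ we attach, respectively,
\begin{equation}\label{gs}
g=w-q^2/w,\qquad g=w-q/w,\qquad g=(w^2-q^2)(w^2-t)(tw^2-q)/w^3.
\end{equation}
Let $B_0=e_1-\bar e_1$. For a functional $L$ and an operator $A$, we write $LA$ for the functional $f\mapsto L(Af)$. We begin with two lemmas, which also serve the next section.

\begin{lemma}\label{ann}
Each of these integrals $J$ satisfies $Je_N=\epsilon J$, $JB_0=0$ and $JD[g]=0$.
\end{lemma}

\begin{proof}
The first two relations hold because $e_N=\epsilon$ and $B_0=0$ on the domain of integration. In $D[g]f$, a term that shifts an element of $F$ is zero, because $g(\pm q)=0$ in the cases where $F\neq\emptyset$. The other terms are permuted by the symmetries of the density. Multiplied by the density, the term that shifts $x=x_1$ depends on $x$ only through
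\[
\Omega(x)\,f(qx,1/x,\dots)\prod_z\Xi(x/z).
\]
Here $z$ runs over the other $N-2$ arguments of $f$, and in the three cases $\Omega(x)$ is
\begin{gather*}
q(qx-x^{-1})\frac{(q^3x^2,qx^{-2};q^2)}{(q^2tx^2,tx^{-2};q^2)},\qquad
(qx-x^{-1})\frac{(q^2x^2,x^{-2};q^2)}{(q^2tx^2,tx^{-2};q^2)},\\
(x^{-1}-qx)(q^2x^2-t)(x^{-2}-t)\frac{(q^3x^2,qx^{-2};q^2)}{(q^3tx^2,qtx^{-2};q^2)}.
\end{gather*}
The term is thus holomorphic near $1\le|x|\le1/q$, and it changes sign under $x\mapsto1/qx$. Its integral over $|x|=1$ is therefore zero.
\end{proof}

From now on we fix $q$ and treat $t$ as a variable. The densities and the coefficients of $P_\la$ are holomorphic in $|t|<1$, and $Z>0$ for $0\le t<1$. So $J(P_\la)$ is analytic on $[0,1)$ and is determined by its Taylor series at $0$. We may thus work over $\mathbb C((t^{1/2}))$. Call a functional $K$ \emph{bounded} if the orders of the $K(P_\la)$ at $t=0$ are bounded below. The integrals $J$ are bounded.

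The next proof specializes to $t=0$, much as \cite{RV} specializes to $t=1$.

\begin{lemma}\label{uniq}
Let $J,\epsilon,g$ be as above. If $K$ is bounded, $Ke_N^2=K$, and $KB_0=KD[g]=0$, then
\[
K+\epsilon Ke_N=\big(K(1)+\epsilon K(e_N)\big)J.
\]
\end{lemma}

\begin{proof}
Let $L$ be the difference of the two sides. It is bounded and $L(1)=0$. By \eqref{comm}, it satisfies the three relations of Lemma \ref{ann}. Suppose $L\ne0$. Multiply $L$ by a power of $t^{1/2}$ so that the least order is $0$, and let $\ell(\la)$ be the constant term of $L(P_\la)$. Then $\ell\ne0$ and $\ell(0)=0$.

Use the coordinates $d_i=\la_i-\la_{i+1}$ for $i<N$, and $d_N=\la_N$. Put $[d_i]=1-q^{d_i}$ for $1\le i<N$, and $[d_0]=[d_N]=1$. The matrices of $e_1$, $\bar e_1$ and $D_0$ in the basis $P_\la$ are regular at $t=0$. By \eqref{comm}, so are those of all $D_r$. At $t=0$ we have $\psi_i=[d_{i-1}]$, $\bar\psi_i=[d_i]$, and $u_i=0$ for $i<N$. Moreover $g$ becomes a nonzero multiple of $w-c_0/w$, with $c_0\in\{q,q^2\}$. So by \eqref{act}, with $1_0=0$,
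\begin{gather}
\sum_{i=1}^N\Big([d_{i-1}]\,\ell(d-1_{i-1}+1_i)-[d_i]\,\ell(d+1_{i-1}-1_i)\Big)=0,\label{u1}\\
q^2[d_{N-1}]\,\ell(d-1_{N-1}+1_N)=c_0\,\ell(d+1_{N-1}-1_N).\label{u2}
\end{gather}

We show by downward induction on $j$ that
\[
\ell(d)=\ell_j(d_1,\dots,d_j)\,\phi_j(d_{j+1},\dots,d_N),\qquad \phi_j(0)=1.
\]
For $j=N-1$ this is $Le_N=\epsilon L$. To pass from $j$ to $j-1$, it suffices to find constants $c_1,c_2$ such that
\begin{equation}\label{rs}
\ell_j(\dots,d_j+1)=c_1\ell_j(\dots,d_j)+c_2[d_j]\,\ell_j(\dots,d_j-1)\qquad(d_j\ge0).
\end{equation}
For $j=N-1$ this is \eqref{u2}. For $j<N-1$, write $\tilde d=(d_{j+1},\dots,d_N)$, and split \eqref{u1} into the ranges $i\le j$, $i=j+1$ and $i\ge j+2$. Suppressing $d_1,\dots,d_{j-1}$, it takes the form
\[
S(d_j)\phi_j(\tilde d)+[d_j]\ell_j(d_j-1)\phi_j(\tilde d+1_{j+1})-[d_{j+1}]\ell_j(d_j+1)\phi_j(\tilde d-1_{j+1})+\ell_j(d_j)S'(\tilde d)=0,
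\]
where $S$ is independent of $\tilde d$, and $S'$ depends only on $\tilde d$. At $\tilde d=0$ the third term is absent, and we solve for $S$. At $\tilde d=1_{j+1}$ the third term is $-(1-q)\ell_j(d_j+1)$, and substituting for $S$ gives \eqref{rs}.

The case $j=0$ reads $\ell=\ell(0)\phi_0=0$, a contradiction.
\end{proof}

For a dominant weight $\la$, let $\cE$ and $\cO$ be the sets of $i\le N$ for which $\la_i$ is even and odd, respectively. For $S=\cE$ or $\cO$, define
\[
\cH_S(z)=\sum_{I\subseteq S}z^{|I|}\prod_{i\in I,\ j\in S\setminus I}\omega(u_j/u_i),\qquad
\Psi_\la=\prod_{i<j}\ \prod_{\substack{1\le r\le\la_i-\la_j\\ r\text{ odd}}}\omega(q^rt^{j-i}).
\]
A term of $\cH_S$ is identically zero unless $\la+1_I$ is dominant. These polynomials replace the products of Rogers--Szeg\H{o} polynomials in \cite{V}.

\begin{theorem}\label{tab}
For each component $O^\epsilon(N)$ and each dominant weight $\la$,
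\begin{multline*}
J_t^\epsilon\Big(P_\la(z)\prod_{i=1}^N(1-\alpha z_i)(1-\beta z_i)\Big)\\
=\Psi_\la\Big[(-\alpha)^{|\cO|}\cH_\cE(\alpha\beta)\cH_\cO(\beta/\alpha)+\epsilon(-\alpha)^{|\cE|}\cH_\cO(\alpha\beta)\cH_\cE(\beta/\alpha)\Big].
\end{multline*}
\end{theorem}

The case $\alpha=\beta=0$ is due to \cite{R,RV}, and is reproved below. Adding parameters by the Pieri rule follows \cite{W,V}; see also \cite{RW} for one parameter at the Macdonald level. The point here is that the Pieri sum still splits over the two parity classes.

\begin{proof}
We first show that
\begin{equation}\label{split}
\psi_I\Psi_{\la+1_I}=\Psi_\la\prod_{\substack{i\in I,\ j\notin I\\ \la_i\equiv\la_j\ (2)}}\omega(u_j/u_i).
\end{equation}
Consider a pair $i\in I$, $j\notin I$. If $j>i$, then $\Psi$ gains the factor $\omega(qu_i/u_j)=\omega(u_j/u_i)$ exactly when $\la_i\equiv\la_j$. If $j<i$, then $\psi_I$ contains $\omega(u_j/u_i)$, and $\Psi$ loses this factor exactly when $\la_i\not\equiv\la_j$. This proves \eqref{split}. Both sides are zero if $\la+1_I$ is not dominant.

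Let $K(P_\la)=\Psi_\la$ if $\cO=\emptyset$, and $K(P_\la)=0$ otherwise. Then $K$ is bounded and $Ke_N^2=K$. The values $K(B_0P_\la)$ and $K((D_1-q^2D_{-1})P_\la)$ are zero unless $\cO$ is a singleton $\{i\}$. In that case \eqref{split}, applied to $\{i\}$ and to its complement, gives
\[
\psi_i\Psi_{\la+1_i}=\bar\psi_i\Psi_{\la-1_i}=\Psi_\la.
\]
By \eqref{act}, both values are again zero. Lemma \ref{uniq} now gives $J_t^\epsilon=K+\epsilon Ke_N$.

When we apply \eqref{pieri} to $K(P_\la\prod(1-\alpha z_i))$, only $I=\cO$ contributes. By \eqref{split}, the result is $(-\alpha)^{|\cO|}\Psi_\la$. A second application gives
\begin{align*}
K\Big(P_\la\prod(1-\alpha z_i)(1-\beta z_i)\Big)&=\sum_I(-\beta)^{|I|}(-\alpha)^{|\cO|+|I\cap\cE|-|I\cap\cO|}\psi_I\Psi_{\la+1_I}\\
&=\Psi_\la(-\alpha)^{|\cO|}\cH_\cE(\alpha\beta)\cH_\cO(\beta/\alpha).
\end{align*}
Replacing $K$ by $Ke_N$ interchanges $\cE$ and $\cO$.
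\end{proof}

\section{$2$-core version}

For a dominant weight $\la$, put
\[
s_i=(-1)^{\la_i+i-1},\qquad h(\la)=\sum_{i=1}^Ns_i,\qquad \tau_\la=\prod_{i=1}^Nu_i^{s_i/2},
\]
and
\[
\Phi_\la=\prod_{i<j}\ \prod_{r=1}^{\la_i-\la_j}\begin{cases}\sigma(q^rt^{j-i}),& r+j-i\text{ even},\\ 1/\delta(q^rt^{j-i}),& r+j-i\text{ odd}.\end{cases}
\]
For $N$ even, a partition $\la$ has $h(\la)=0$ if and only if its $2$-core is empty, that is, its diagram can be tiled by dominoes \cite[Lemma 2.1]{LRW}. The two integrals of \cite[Conjecture 9.2]{LRW} are (1) and the case $\epsilon=1$ of (2) below.

\begin{theorem}\label{tcore}
The integrals $J^{\rm Sp}(P_\la)$ and $J^\epsilon_{qt}(P_\la)$ vanish unless $|h(\la)|\le1$. Their remaining values are as follows.
\begin{enumerate}
\item If $N$ is even and $h(\la)=0$, then $J^{\rm Sp}(P_\la)=\Phi_\la$.
\item If $N$ is even and $h(\la)=0$, then
\[
J_{qt}^\epsilon(P_\la)=\Phi_\la\,\frac{\tau_\la+\epsilon\tau_\la^{-1}}{t^{N/4}+\epsilon t^{-N/4}}.
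\]
\item If $N$ is odd, then $J_{qt}^\epsilon(P_\la)$ equals $\Phi_\la$ when $h(\la)=1$, and $\epsilon\Phi_\la$ when $h(\la)=-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For integers $h\equiv N\pmod2$ and $k$, define $K_{h,k}(P_\la)=\Phi_\la\tau_\la^k$ if $h(\la)=h$, and $0$ otherwise.

\begin{claim}
The functional $K_{h,k}$ is bounded.
\end{claim}

For $r,e\ge1$, both $\sigma(q^rt^e)$ and $\delta(q^rt^e)$ have order $-e$ at $t=0$. For a pair $i<j$, the number of factors $\sigma$ in $\Phi_\la$ minus the number of factors $1/\delta$ is
\begin{equation}\label{count}
\tfrac12\big(s_is_j-(-1)^{j-i}\big).
\end{equation}
Put $h_l=s_1+\dots+s_l$. Then $\sum_{i<j}(j-i)s_is_j=\sum_{l<N}h_l(h-h_l)$ and $\sum_i(N-i)s_i=\sum_{l<N}h_l$. Up to a constant depending only on $N$, the order of $\Phi_\la\tau_\la^k$ is therefore $\frac12\sum_{l<N}h_l(h_l-h+k)$. This is bounded below, as claimed.

Let $B_1=D[w-q/w]$. By the Pieri rule and \eqref{act},
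\[
B_rP_\la=\sum_i\big[(qu_i)^r\psi_iP_{\la+1_i}-u_i^r\bar\psi_iP_{\la-1_i}\big]\qquad(r=0,1).
\]

\begin{claim}\label{KB}
Let $r=0$ or $1$. Then $K_{h,k}(B_rP_\la)=0$ unless $h(\la)=h+2\eta$ with $\eta=\pm1$. In that case
\[
K_{h,k}(B_rP_\la)=q^{k\eta/2}\,\Phi_\la\tau_\la^k\,\Sigma_{r-k\eta},
\]
where $Y=\{u_i:s_i=\eta\}$ and $X=\{u_i:s_i=-\eta\}$. For these sets, $d=\eta h+2$ and $\pi=\tau_\la^{2\eta}$.
\end{claim}

Changing $\la_i$ by $\pm1$ reverses $s_i$. This gives the first statement, and shows that only the $i$ with $s_i=\eta$ contribute. For such $i$ we have
\begin{equation}\label{step}
\psi_i\Phi_{\la+1_i}=\Phi_\la G_{u_i}(qu_i),\qquad \bar\psi_i\Phi_{\la-1_i}=\Phi_\la G_{u_i}(u_i).
\end{equation}
To see this, take a pair $a<b$ containing $i$, and put $z=u_a/u_b$. If $\la_a-\la_b$ increases, then $\Phi$ gains $\sigma(qz)$ when $s_a\ne s_b$, and $1/\delta(qz)$ when $s_a=s_b$. If it decreases, then $\Phi$ loses $1/\delta(z)$ or $\sigma(z)$, respectively, while the Pieri coefficient supplies $\omega(z)$. The net factor is then $\sigma(z)$ or $1/\delta(z)$. The invariance of $\sigma$ and $\delta$ under $z\mapsto q/z$ now gives \eqref{step}. If $\la\pm1_i$ is not dominant, the right side contains $\sigma(q/t)$ or $\sigma(t)$, and so is zero.

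Finally, $\tau_\la$ is multiplied by $(q^{1/2}/w)^{\eta}$, where $w=qu_i$ for $\la+1_i$ and $w=u_i$ for $\la-1_i$. This proves the claim.

For $K_{0,0}$ we have $d=2$, so Lemma \ref{res} gives $K_{0,0}B_0=K_{0,0}B_1=0$. Also $K_{0,0}e_N=K_{0,0}$. By Lemma \ref{uniq}, $J^{\rm Sp}=K_{0,0}$, which proves (1).

For (2) and (3), take $h\in\{0,1\}$ with $h\equiv N$, and put
\[
K=K_{h,1-h},\qquad K'=K_{h-2,-1-h},\qquad K''(P_\la)=\Big(\sum_is_iu_i\Big)K(P_\la).
\]

\begin{claim}
With $a=1+q$ and $b=t+q/t$, we have
\begin{gather*}
KB_0=0,\qquad KB_1=\kappa q^{(3-h)/2}K',\qquad K''B_0=(1+q^{-1})KB_1,\\
K'B_0=\tfrac12\kappa q^{(h-1)/2}\big[(a-b)KD_0+(a+b)K''\big].
\end{gather*}
\end{claim}

We combine Claim \ref{KB} with Lemma \ref{res}. For $KB_r$ with $\eta=1$, we have $d=h+2$, and $\Sigma_{r+h-1}=0$. With $\eta=-1$, we have $d=2-h$ and the sum is $\Sigma_{d-1+r}$. This is $0$ for $r=0$, and $\kappa q^{2-h}\tau_\la^{-2}$ for $r=1$. The first two identities follow.

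Under $\la\mapsto\la\pm1_i$, the sum $\sum s_ju_j$ changes by $-\eta(1+q^{-1})w$, with $w$ as above. Since $KB_0=0$, we get $K''(B_0P_\la)=-\eta(1+q^{-1})K(B_1P_\la)$. Only $\eta=-1$ contributes, which gives the third identity.

For $K'B_0$ with $\eta=-1$, we have $d=4-h$, and $\Sigma_{-1-h}=0$. With $\eta=1$, we have $d=h$ and the sum is
\[
\Sigma_{d+1}=\kappa q^h\tau_\la^2\Big(a\sum_{s_i=1}u_i-b\sum_{s_i=-1}u_i\Big).
\]
Since $D_0P_\la=(\sum u_i)P_\la$, this gives the last identity.

Eliminating $K'$ and $K''$, we obtain
\[
KB_1B_0^2=\tfrac12q\kappa^2\big[(a-b)KD_0B_0+(a+b)(1+q^{-1})KB_1\big].
\]
By $KB_0=0$ and \eqref{comm}, $KD[f]B_0=\kappa KD[(w+q/w)f]$ for every Laurent polynomial $f(w)$. Hence $KD[f]=0$ for
\begin{align*}
f&=(w-q/w)(w+q/w)^2-\tfrac12(q-1)(a-b)(w+q/w)-\tfrac12(q+1)(a+b)(w-q/w)\\
&=(w^2-q^2)(w^2-t)(w^2-q/t)/w^3.
\end{align*}
Up to a factor $t$, this is the third polynomial in \eqref{gs}.

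Finally, $Ke_N=K_{0,-1}$ for $N$ even, and $Ke_N=K_{-1,0}$ for $N$ odd. In both cases $Ke_N^2=K$. For $N$ even we have $\tau_0=t^{N/4}$. Lemma \ref{uniq} now gives (2) and (3), including the vanishing.
\end{proof}

\section{Special Cases}

As $q\to0$, Theorem \ref{t3} with $k=0$ and Theorem \ref{t5} become \cite[Theorems 8.1 and 8.2]{V}.

In the same limit, $\omega(q^rt^e)\to1$ for $r\ge2$, and $\omega(qt^e)\to(1-t^{e+1})/(1-t^e)$. Let $m_i$ be the multiplicity of $i$ among the $N$ parts of $\la$, and let $H_m(z;t)=\sum_j\genfrac{[}{]}{0pt}{}{m}{j}_tz^j$ be the Rogers--Szeg\H{o} polynomial. Then
\[
\Psi_\la\to\frac{(t;t)_N}{\prod_i(t;t)_{m_i}},\qquad \cH_\cE(z)\to\prod_iH_{m_{2i}}(z;t),\qquad \cH_\cO(z)\to\prod_iH_{m_{2i+1}}(z;t).
\]
So Theorem \ref{tab} becomes the four identities of \cite[Theorem 5.2]{V}.

We next write Theorem \ref{tcore} in terms of cells, as in \cite{LRW}. For $(i,j)\in\la$, put $a=\la_i-j$ and $l=\la_j'-i$. Let $\prod^{\rm e}$ and $\prod^{\rm o}$ run over the cells with $a+l$ even and odd, respectively, and similarly for sums.

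\begin{proposition}\label{hook}
Let $N$ be even, and let $\la$ be a partition with $l(\la)\le N$ and empty $2$-core. Then
\[
\Phi_\la=\frac{\prod^{\rm e}q^{j-1}t^{1-\la_j'}(1-q^{a+1}t^l)}{\prod^{\rm o}q^{j-1}t^{1-\la_j'}(1-q^at^{l+1})}\cdot
\frac{\prod_{i+j\text{ even}}(1-q^{j-1}t^{N+1-i})}{\prod_{i+j\text{ odd}}(1-q^jt^{N-i})},
\]
and $\tau_\la=t^{N/4}\chi_\la$, where $\chi_\la=\prod_{(i,j)\in\la}(q^{1-j}t^{i-1})^{(-1)^{i+j}}$.
\end{proposition}

\begin{proof}
Exactly half of the cells have $i+j$ even. Adding the cell $(i,j)$ multiplies $\tau$ by $(q^{1/2-j}t^{i-N})^{(-1)^{i+j}}$, which gives the formula for $\tau_\la$.

Taking the coefficient of $z$ in \eqref{Cm}, we have
\[
\sum_{(i,j)\in\la}q^at^l=\sum_{(i,j)\in\la}q^{j-1}t^{N-i}+\sum_{i<j}\sum_{r=1}^{\la_i-\la_j}q^{r-1}(t^{j-i-1}-t^{j-i}).
\]
Regard this as an identity between signed multisets of monomials $v$, and separate the even and odd total degrees. Take the product of $1-qv$ over the even part, and divide by the product of $1-tv$ over the odd part. This matches the binomial factors in the two expressions for $\Phi_\la$.

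It remains to compare the monomial factors. By \eqref{count}, $\Phi_\la$ has equally many factors $\sigma$ and $1/\delta$, namely $M=\frac12(N-1)|\la|-\sum l$ of each. Taking the product of $v$ over the even part, we find that the monomial factor of $\Phi_\la$ is
\[
t^{-M}\prod_{i+j\text{ odd}}q^{j-1}t^{N-i}\,\prod\nolimits^{\rm e}q^{-a}t^{-l}
=\prod_{i+j\text{ odd}}q^{j-1}t^{1-i}\,\prod\nolimits^{\rm e}q^{-a}\,\prod\nolimits^{\rm o}t^{l}.
\]
By \cite[Lemma 2.2]{LRW}, $\sum_{i+j\text{ odd}}(i-1)=\sum^{\rm e}(\la_j'-1)-\sum^{\rm o}(i-1)$. Applying this to $\la$ and to $\la'$ gives the stated monomial.
\end{proof}

\section{Limit $n\to\infty$}

As explained in \cite{LRW,Al}, the $2$-core integrals imply a pair of Littlewood identities (see \cite[Conjecture 9.5]{LRW}). These now hold unconditionally. For $\la$ with empty $2$-core, put
\[
\Theta_\la=\frac{\prod^{\rm e}q^{1-\la_i}t^{i-1}(1-q^at^{l+1})}{\prod^{\rm o}q^{1-\la_i}t^{i-1}(1-q^{a+1}t^l)}.
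\]

\begin{corollary}
With both sums over partitions with empty $2$-core, we have the formal identities
\begin{align*}
\sum_\la\Theta_\la P_\la(x;q,t)&=\prod_i\frac{(tx_i^2;q^2)}{(x_i^2;q^2)}\prod_{i<j}\frac{(tx_ix_j;q)}{(x_ix_j;q)},\\
\sum_\la\chi_\la\Theta_\la P_\la(x;q,t)&=\prod_i\frac{(qtx_i^2;q^2)}{(qx_i^2;q^2)}\prod_{i<j}\frac{(tx_ix_j;q)}{(x_ix_j;q)}.
\end{align*}
\end{corollary}

\begin{proof}
We use two results of \cite{RW}, both restated in \cite[\S2]{Al}. They concern $(x_1\cdots x_r)^nK_{(n^r)}(x;q,t;t_0,t_1,t_2,t_3)$, where $K_{(n^r)}$ is a Koornwinder polynomial in $r$ variables. First, for $\la\subseteq((2n)^r)$, the coefficient of $P_\la(x;q,t)$ in this polynomial is $(-1)^{|\la|}$ times
\[
\frac1Z\int P_{\la'}(y_1^{\pm1},\dots,y_n^{\pm1})\,\tilde\Delta_K(y;t_0,t_1,t_2,t_3)\,dT,
\]
taken with $q$ and $t$ interchanged and the $t_i$ fixed. Second, as $n\to\infty$, the polynomial tends coefficientwise to
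\[
\prod_i\frac{(t_0x_i,t_1x_i,t_2x_i,t_3x_i;q)}{(x_i^2;q)}\prod_{i<j}\frac{(tx_ix_j;q)}{(x_ix_j;q)}.
\]
Take the parameters to be $(\pm\sqrt q,\pm\sqrt t)$ and then $(\pm1,\pm\sqrt{qt})$. By Theorem \ref{tcore}, the coefficients vanish unless $\la$ has empty $2$-core, in which case $|\la|$ is even. By Proposition \ref{hook}, they tend to $\Theta_\la$ and $\chi_\la\Theta_\la$, respectively.
\end{proof}

\end{document}
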